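\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\MT}{MT}

\begin{document}

\title[The mean value of symmetric square $L$-functions by residues]
{The mean value of symmetric square $L$-functions by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exact formula of Balkanova and Frolenkov for the twisted
first moment of symmetric square $L$-functions at the central point. The formula is
obtained from Poincar\'e series by summing a geometric progression and applying the
residue theorem once. No Kloosterman sums, Bessel functions, Mellin--Barnes integrals
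or Lerch zeta functions occur. All weight functions arise from one Euler integral.
Estimating it by absolute values gives the asymptotic formulas of Balkanova and
Frolenkov without the Liouville--Green method.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An exact formula for a moment of $L$-functions displays all lower order terms, and it
can serve as the starting point for the study of higher moments. For symmetric square
$L$-functions of level one, the first formula of this kind is due to Zagier \cite{Z}.

Balkanova and Frolenkov \cite{BF} proved a hypergeometric version of it and used this
version to sharpen the asymptotics of \cite{F,K,Lau,Ng,Sun} in the weight aspect. Their
formula also underlies the recent non-vanishing theorem of \cite{BF2}.

The purpose of this paper is to simplify the proof. We sum the diagonal Fourier
coefficients of Poincar\'e series against $e^{-2\pi ny}$ \emph{before} evaluating them.
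The sum is a geometric progression, and integrating it produces one elementary residue
for each trace of an integral matrix. A Mellin transform in $y$ then gives the moment.

\section{Main results}

Let $k\geq2$ and $l\geq1$ be integers, and put $e(z)=\exp(2\pi iz)$. We write $H_{2k}$
for the set of Hecke cusp forms
\[
f(z)=\sum_{n\geq1}\lambda_f(n)n^{k-1/2}e(nz),\qquad \lambda_f(1)=1,
\]
of weight $2k$ and level one. The function
\[
L(\sym^2f,s)=\zeta(2s)\sum_{n\geq1}\frac{\lambda_f(n^2)}{n^s},\qquad \Re s>1,
\]
has an entire continuation \cite{S}. The object of study is
\[
M_1(l,s):=\sum_{f\in H_{2k}}^{h}\lambda_f(l^2)L(\sym^2f,s),
\]
where $h$ signifies that $f$ is counted with weight
$\Gamma(2k-1)(4\pi)^{1-2k}/\langle f,f\rangle$, and $\langle\cdot,\cdot\rangle$ is the
Petersson product.

The other side of the formula involves the continuation of Zagier's series
\begin{equation}\label{eq:defL}
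\mathscr{L}_D(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{c\geq1}\frac{\rho_c(D)}{c^s},
\qquad \Re s>1,
\end{equation}
where $\rho_c(D):=\#\{x\Mod{2c}:x^2\equiv D\Mod{4c}\}$, and the functions
\begin{align*}
\Phi_k(x)&:=\frac{\Gamma(k-1/4)\Gamma(3/4-k)}{\Gamma(1/2)}\,
{}_2F_1\left(k-\tfrac14,\tfrac34-k,\tfrac12;x\right),\\
\Psi_k(x)&:=x^k\,\frac{\Gamma(k-1/4)\Gamma(k+1/4)}{\Gamma(2k)}\,
{}_2F_1\left(k-\tfrac14,k+\tfrac14,2k;x\right).
\end{align*}
With $\psi=\Gamma'/\Gamma$ and Euler's constant $\gamma$, the main term is
\begin{multline*}
\MT(l):=\frac{1}{2\sqrt l}\Bigl(-2\log l-3\log2\pi+\frac{\pi}{2}+4\gamma+\psi(1)\\
+\psi(k-1/4)+\psi(k+1/4)\Bigr).
\end{multline*}

\begin{thm}[{\cite[Theorem~2.1]{BF}}]\label{thm:main}
The twisted first moment satisfies
\begin{multline}\label{eq:main}
M_1(l,1/2)=\MT(l)+
\frac{\sqrt{2\pi}(-1)^k}{2\sqrt l}\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}
\mathscr{L}_{-4l^2}(1/2)\\
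+\frac{1}{\sqrt l}\sum_{1\leq n<2l}\mathscr{L}_{n^2-4l^2}(1/2)
\Phi_k\left(\frac{n^2}{4l^2}\right)\\
+\frac{1}{l\sqrt2}\sum_{n>2l}\mathscr{L}_{n^2-4l^2}(1/2)\sqrt n\,
\Psi_k\left(\frac{4l^2}{n^2}\right).
\end{multline}
\end{thm}

\begin{rem}
The proof in \cite{BF} is given for $2k\geq12$, the range in which the Petersson formula
is stated there. Ours works for $2k\geq4$. Neither treats weight $2$, in which there are
no cusp forms.
\end{rem}

Zagier \cite[Theorem~1]{Z} obtained his formula by integrating the kernel of a Hecke
operator against an Eisenstein series, and Mizumoto \cite{M} extended it to Hilbert
modular forms by means of Poincar\'e series. The proof in \cite{BF} starts from the
Petersson formula and Weil's bound. It writes the Bessel function as a Mellin--Barnes
integral, shifts the contour, applies the functional equation of the Lerch zeta function,
computes the finite Fourier transform of a Kloosterman sum, and evaluates a second
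Mellin--Barnes integral by two more contour shifts. Deng and Wu \cite{DW} reach the same
sum of Zagier's series from the Petersson formula by Poisson summation, the same
computation with Kloosterman sums, and the discontinuous Weber--Schafheitlin integral.

Here these steps are replaced by one residue computation (Lemma~\ref{lem:residue}) and one
change of variable (Lemma~\ref{lem:euler}). Several ideas are borrowed. The use of
$\sum\lambda_f(n)^2n^{-s}$ and the grouping of matrices by trace come from \cite{Z}. The
unfolding is the first step in the usual proof of the Petersson formula
\cite[Chapter~3]{I}. Taking residues of $1/(e(w)-1)$ is a classical substitute for Poisson
summation, familiar from Riemann's first proof of the functional equation of $\zeta(s)$.
The cancellation of two poles at $s=1/2$ is the same as in \cite{BF}.

The proof also gives the two asymptotic formulas of \cite{BF}.

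\begin{cor}[{\cite[Corollary~2.2]{BF}}]\label{cor:one}
With $c_0=2\log\frac{3+\sqrt5}{2}$,
\begin{multline*}
M_1(1,1/2)=\MT(1)+\frac{\sqrt{2\pi}(-1)^k}{2}\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}
L(1/2,\chi_{-4})\\
+\Phi_k(1/4)L(1/2,\chi_{-3})+O\left(k^{-1/2}e^{-c_0k}\right).
\end{multline*}
\end{cor}

Secondary terms of this shape were found independently by Liu \cite{Liu}. Without them,
the remainder had been bounded by
\begin{itemize}
\item $k^{-0.008}$ (Lau \cite{Lau});
\item $k^{-1/20}$ (Khan \cite{K});
\item $k^{-1/2}$ (Fomenko \cite{F}, Sun \cite{Sun}).
\end{itemize}

\begin{cor}[{\cite[Corollary~2.3]{BF}}]\label{cor:twist}
Uniformly in $k$ and $l$,
\[
M_1(l,1/2)=\MT(l)+O_\epsilon\left(l^{5/6+\epsilon}k^{-1/2}\right).
\]
The Lindel\"of hypothesis for quadratic characters lowers $5/6$ to $1/2$.
\end{cor}

In \cite{BF} both corollaries depend on Liouville--Green expansions of $\Phi_k$ and
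$\Psi_k$. We do not reprove these expansions, because the elementary inequality of
Lemma~\ref{lem:bound} is enough.

\section{Notation and tools}

We write $\sigma=\Re s$, and all powers have their principal values. The Hecke relation
$\lambda_f(n)^2=\sum_{d\mid n}\lambda_f(d^2)$ gives
\begin{equation}\label{eq:rankin}
M_1(l,s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{n\geq1}\frac{A(n)}{n^s},\qquad
A(n):=\sum_{f\in H_{2k}}^{h}\lambda_f(l^2)\lambda_f(n)^2.
\end{equation}
The series converges absolutely for $\sigma>1$ by Hecke's bound
$\sum_{n\leq x}\lambda_f(n)^2\ll_f x$.

Let $G_l$ be the set of integral matrices
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $l^2$, and let
$\Gamma_\infty=\{\pm\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right):j\in\Z\}$.

\begin{lem}\label{lem:poincare}
For $n\geq1$ the number $A(n)$ is the $n$-th Fourier coefficient of
\begin{equation}\label{eq:poincare}
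l^{2k-1}\sum_{g\in\Gamma_\infty\backslash G_l}\frac{e(n\,gz)}{(cz+d)^{2k}}.
\end{equation}
\end{lem}
\begin{proof}
For $l=1$ this is the absolutely convergent Poincar\'e series $P_n$. It is a cusp form,
and $\langle f,P_n\rangle=\Gamma(2k-1)(4\pi)^{1-2k}n^{1/2-k}\lambda_f(n)$ by
\cite[Theorem~3.3]{I}. Hence $P_n=n^{1/2-k}\sum^h_f\lambda_f(n)f$. The Hecke operator
\[
F(z)\longmapsto l^{2k-1}\sum_{g\in G_1\backslash G_l}(cz+d)^{-2k}F(gz)
\]
sends $P_n$ to \eqref{eq:poincare} and multiplies each $f$ by $\lambda_f(l^2)$.
\end{proof}

For $\Im\tau>0$ let $u=u(\tau)$ be the unique root of $u+1/u=\tau$ in the upper
half-plane. It is holomorphic in $\tau$ and extends continuously to $\Im\tau\geq0$. From
$\Im\tau=(1-|u|^{-2})\Im u$ we see that, for $\Im\tau>0$,
\begin{equation}\label{eq:u}
\Im u>\Im\tau,\qquad |u|>\max(1,|\tau|/2).
\end{equation}
Define
\[
K(\tau):=\frac{u^{-2k}}{1-u^{-2}}.
\]
Since $(u-1/u)^2=\tau^2-4$, we have $|K(\tau)|=|u|^{1-2k}|\tau^2-4|^{-1/2}$. Thus
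\begin{equation}\label{eq:Kbound}
|K(\tau)|\leq1/\Im\tau,\qquad\text{and}\qquad
K(\tau)\ll_k|\tau|^{-2k}\quad\text{if }|\tau|\geq3.
\end{equation}

Two classical identities serve only to express the answer through $\Phi_k$ and $\Psi_k$.
Let $0<2\alpha<\nu$. Euler's integral and Kummer's quadratic transformation
\cite[Eq.~15.6.1, 15.8.15]{HMF} give, for $|z|<1$,
\begin{multline}\label{eq:kummer}
\int_0^1v^{2\alpha-1}\bigl((1-v)(1-zv)\bigr)^{\nu-2\alpha-1}dv\\
=\frac{\Gamma(2\alpha)\Gamma(\nu-2\alpha)}{\Gamma(\nu)(1+z)^{2\alpha}}\,
{}_2F_1\left(\alpha,\alpha+\tfrac12,\nu;\frac{4z}{(1+z)^2}\right).
\end{multline}
The connection formula \cite[Eq.~15.8.2]{HMF} gives, for $\Re p>0$,
\begin{multline}\label{eq:connection}
\frac{\Gamma(\alpha)\Gamma(\alpha+1/2)}{\Gamma(\nu)\,p^{2\alpha}}\,
{}_2F_1\left(\alpha,\alpha+\tfrac12,\nu;-p^{-2}\right)\\
=\frac{\Gamma(1/2)\Gamma(\alpha)}{\Gamma(\nu-\alpha)}\,
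{}_2F_1\left(\alpha,\alpha+1-\nu,\tfrac12;-p^2\right)\\
+p\,\frac{\Gamma(-1/2)\Gamma(\alpha+1/2)}{\Gamma(\nu-\alpha-1/2)}\,
{}_2F_1\left(\alpha+\tfrac12,\alpha+\tfrac32-\nu,\tfrac32;-p^2\right).
\end{multline}

\section{Some properties of Zagier's series}

The coefficients of \eqref{eq:defL} count matrices with given trace and determinant:
\begin{equation}\label{eq:count}
\rho_c(t^2-4l^2)=\#\{a,d\Mod c:\ ad\equiv l^2,\ a+d\equiv t\Mod c\}.
\end{equation}
Indeed, $x=2a-t$ matches the solutions of $a(t-a)\equiv l^2\Mod c$ with the solutions
$x\Mod{2c}$ of $x^2\equiv t^2-4l^2\Mod{4c}$.

The continuation of $\mathscr{L}_D(s)$, which is needed already to state
Theorem~\ref{thm:main}, comes from its Euler product \cite[Proposition~3]{Z}. Namely,
$\mathscr{L}_0(s)=\zeta(2s-1)$, and if $D=D_0m^2$, where $D_0$ is $1$ or a fundamental
discriminant, then
\begin{equation}\label{eq:factor}
\mathscr{L}_D(s)=L(s,\chi_{D_0})\sum_{d_1d_2\mid m}
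\mu(d_1)\chi_{D_0}(d_1)d_1^{-s}d_2^{1-2s}.
\end{equation}

\begin{lem}\label{lem:trivial}
For nonzero $D\equiv0,1\Mod4$ the bound $(s-1)\mathscr{L}_D(s)\ll|D|^{2/3}$ holds
uniformly on compact subsets of $\sigma>1/3$.
\end{lem}
\begin{proof}
The sum in \eqref{eq:factor} is $O(m^{1/3+\epsilon})$. This settles the case $D_0=1$.
Otherwise $|\sum_{n\leq x}\chi_{D_0}(n)|\leq\min(x,|D_0|)$, and partial summation gives
$L(s,\chi_{D_0})\ll|D_0|^{2/3}$.
\end{proof}

For the corollaries we also use $L(1/2,\chi_{D_0})\ll|D_0|^{\theta+\epsilon}$. This holds
with $\theta=1/6$ by \cite[Corollary~1.5]{CI} (see also \cite{PY}), and with $\theta=0$
under the Lindel\"of hypothesis. By \eqref{eq:factor},
\begin{equation}\label{eq:theta}
\mathscr{L}_D(1/2)\ll_\epsilon|D|^{\theta+\epsilon},\qquad D\neq0.
\end{equation}

\section{Exact formula}

In this section implied constants may depend on $k$ and $l$.

\begin{lem}\label{lem:residue}
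If $y>0$, then
\begin{equation}\label{eq:residue}
\sum_{n\geq1}A(n)e^{-2\pi ny}=\sum_{n\geq1}e^{-2\pi lny}
+\frac1l\sum_{c\geq1}\sum_{t\in\Z}\rho_c(t^2-4l^2)K\left(\frac{t+icy}{l}\right).
\end{equation}
\end{lem}
\begin{proof}
Multiply \eqref{eq:poincare} by $e(-nz)$ and integrate over a horizontal segment of
length one. The cosets with $c=0$ are given by $ad=l^2$, $d>0$ and $b\Mod d$. The sum over
$b$ forces $d\mid n$, and the integral then forces $a=d=l$. So these cosets contribute
$\mathbf{1}_{l\mid n}$.

The other cosets are given by $c\geq1$, $a\Mod c$ and $d\in\Z$ with $ad\equiv l^2\Mod c$.
In the variable $u=(cz+d)/l$ we have
\[
w:=gz-z+iy=\frac{a+d+icy-l(u+1/u)}{c}.
\]
As $d$ runs through a class modulo $c$, the segments described by $u$ fill a horizontal
line. Therefore
\[
\bigl(A(n)-\mathbf{1}_{l\mid n}\bigr)e^{-2\pi ny}
=\sum_{c\geq1}\ \sum_{\substack{a,d\Mod c\\ad\equiv l^2\Mod c}}
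\frac1c\int_{\Im u=\eta}e(nw)\frac{du}{u^{2k}},
\]
and by Cauchy's theorem $\eta>0$ may be chosen freely in each integral. Note that
\[
\Im w=y-\frac lc\left(1-|u|^{-2}\right)\Im u.
\]
The choice $\eta=cy/(2l)$ shows that the integral is $O_y(c^{1-2k}e^{-\pi ny})$. There
are at most $c^2$ pairs $a,d$, so the sum over $n,c,a,d$ converges absolutely, and we may
sum over $n$ first. Now choose $\eta=cy/l$. Then $\Im w=y/|u|^2$ and
$\sum_{n\geq1}|e(nw)|\ll_y|u|^2$. As $k\geq2$, we may sum under the integral sign, and
the triple $c,a,d$ contributes
\begin{equation}\label{eq:geometric}
\frac1c\int_{\Im u=cy/l}\frac{u^{-2k}}{e(-w)-1}\,du.
\end{equation}

Close the contour by the rectangle with top side on $\Im u=N$ and vertical sides on
$l\Re u=a+d\pm c(N+1/2)$, and let the integer $N$ tend to infinity. On the top side
$e(-w)\to0$. On the vertical sides $\Re w=\mp(N+1/2)+o(1)$, so that $\Re e(-w)<0$. Hence
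these three sides contribute $O(N^{1-2k})$.

The poles occur where $w\in\Z$, that is, where
\[
u+1/u=(t+icy)/l,\qquad t\equiv a+d\Mod c.
\]
By \eqref{eq:u}, each such $t$ gives exactly one pole above the line of integration. The
derivative of $e(-w)-1$ at this pole is $2\pi i(l/c)(1-u^{-2})$. So \eqref{eq:geometric}
is equal to
\[
\frac1l\sum_{t\equiv a+d\Mod c}K\left(\frac{t+icy}{l}\right),
\]
which converges absolutely by \eqref{eq:Kbound}. It remains to sum over $a$ and $d$ by
means of \eqref{eq:count}.
\end{proof}

\begin{rem}
The poles correspond to fixed points of the complex matrices
$\left(\begin{smallmatrix}1&iy\\0&1\end{smallmatrix}\right)g$, whose traces are $t+icy$,
and $K$ is the familiar local term of the holomorphic Lefschetz formula.
\end{rem}

For $1<\sigma<3/2$ and $\Im\tau\geq0$ put
\[
I_s(\tau):=\frac{1}{\Gamma(s)}\int_0^\infty K(\tau+iy)y^{s-1}dy.
\]

\begin{lem}\label{lem:euler}
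With $u=u(\tau)$,
\begin{equation}\label{eq:euler}
I_s(\tau)=\frac{(-1)^k}{\Gamma(s)}\left(\frac iu\right)^{2k-s}
\int_0^1v^{2k-s-1}(1-v)^{s-1}\left(1-\frac{v}{u^2}\right)^{s-1}dv.
\end{equation}
\end{lem}
\begin{proof}
Both sides are continuous for $\Im\tau\geq0$ and holomorphic for $\Im\tau>0$; for the left
side this follows from \eqref{eq:Kbound}. We may therefore assume that $u=iU$ with $U>1$.
Substitute $\tau+iy=u/v+v/u$ with $0<v<1$. Then $u(\tau+iy)=u/v$ and
\[
y=\frac Uv(1-v)\left(1-\frac{v}{u^2}\right),\qquad
K(\tau+iy)\,dy=-(-1)^kU^{1-2k}v^{2k-2}dv.\qedhere
\]
\end{proof}

For $\tau\neq\pm2$ we use \eqref{eq:euler} to define $I_s(\tau)$ in the strip
$0<\sigma<3/2$. There it is holomorphic in $s$ and continuous in $\tau$.

\begin{thm}\label{thm:shifted}
As meromorphic functions in the strip $1/3<\sigma<3/2$,
\begin{multline}\label{eq:shifted}
M_1(l,s)=\frac{\zeta(2s)}{l^s}+X(s)\frac{\zeta(2-2s)}{l^{1-s}}\\
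+\frac{(2\pi)^s}{l^{1-s}}\sum_{\substack{t\in\Z\\t\neq\pm2l}}
\mathscr{L}_{t^2-4l^2}(s)I_s\left(\frac tl\right),
\end{multline}
where
\[
X(s):=\frac{(2\pi)^{3s-1}\Gamma(2k-s)}{2\sin(\pi s/2)\Gamma(s)\Gamma(2k+s-1)}.
\]
\end{thm}
\begin{proof}
Let $1<\sigma<3/2$. Integrate \eqref{eq:residue} against
$(2\pi)^sy^{s-1}dy/\Gamma(s)$ and multiply by $\zeta(2s)/\zeta(s)$. By \eqref{eq:rankin}
and \eqref{eq:defL} the result is
\[
M_1(l,s)=\frac{\zeta(2s)}{l^s}+\frac{(2\pi)^s}{l^{1-s}}\sum_{t\in\Z}
\mathscr{L}_{t^2-4l^2}(s)I_s\left(\frac tl\right).
\]
Termwise integration is allowed, since Lemma~\ref{lem:trivial} and \eqref{eq:Kbound} give
\[
\sum_{c\geq1}\frac{\rho_c(t^2-4l^2)}{c^\sigma}
\int_0^\infty\left|K\left(\frac tl+iy\right)\right|y^{\sigma-1}dy
\ll_\sigma(1+|t|)^{4/3+\sigma-2k},
\]
and the exponent is less than $-7/6$.

For $t=\pm2l$ we have $u=\pm1$, and \eqref{eq:euler} is a beta integral. These two terms
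add up to
\[
\frac{(2\pi)^s}{l^{1-s}}\zeta(2s-1)\cdot2\cos\left(\frac{\pi s}{2}\right)
\frac{\Gamma(2k-s)\Gamma(2s-1)}{\Gamma(s)\Gamma(2k+s-1)}.
\]
This is the second term of \eqref{eq:shifted}, because
\[
\zeta(2-2s)=2(2\pi)^{1-2s}\sin(\pi s)\Gamma(2s-1)\zeta(2s-1).
\]
Finally, \eqref{eq:euler} gives $I_s(t/l)\ll|t|^{\sigma-2k}$ for $|t|>2l$, locally
uniformly in $s$. By Lemma~\ref{lem:trivial} the series in \eqref{eq:shifted}, multiplied
by $s-1$, converges locally uniformly for $1/3<\sigma<3/2$. So the identity extends to
this strip.
\end{proof}

It remains to identify
\[
V(x):=\sqrt{2\pi}\left(I_{1/2}(x)+I_{1/2}(-x)\right),\qquad x\geq0,\ x\neq2.
\]

\begin{lem}\label{lem:V}
If $x>2$, then $V(x)=\sqrt{x/2}\,\Psi_k(4/x^2)$. If $0\leq x<2$, then
\[
V(x)=(-1)^k\sqrt{2\pi}\,\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}\,
{}_2F_1\left(k-\tfrac14,\tfrac34-k,\tfrac12;\tfrac{x^2}{4}\right)
=\Phi_k\left(\tfrac{x^2}{4}\right).
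\]
\end{lem}
\begin{proof}
Take $\alpha=k-1/4$, $\nu=2k$ and $z=u^{-2}$ in \eqref{eq:kummer}, so that $1+z=\tau/u$.
By the duplication formula, \eqref{eq:euler} becomes, for $\Im\tau>0$,
\begin{multline*}
I_{1/2}(\tau)=\frac{(-1)^k}{2\sqrt\pi}\,\frac{\Gamma(k-1/4)\Gamma(k+1/4)}{\Gamma(2k)}\\
\times\left(\frac{2i}{\tau}\right)^{2k-1/2}
{}_2F_1\left(k-\tfrac14,k+\tfrac14,2k;\frac{4}{\tau^2}\right).
\end{multline*}
Let $\tau\to\pm x$. For $x>2$ the claim follows from
$i^{2k-1/2}+(-i)^{2k-1/2}=(-1)^k\sqrt2$. For $x<2$ first apply \eqref{eq:connection} with
$p=\tau/(2i)$. Its last term is odd in $\tau$ and cancels in $V(x)$, which gives the
first equality. The second is the reflection formula
$\Gamma(3/4-k)\Gamma(k+1/4)=(-1)^k\sqrt2\,\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s\to1/2$ in \eqref{eq:shifted}. We have $X(1/2)=1$ and
\begin{align*}
-X'(1/2)&=-3\log2\pi+\frac\pi2+\psi(1/2)+2\psi(2k-1/2)\\
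&=-3\log2\pi+\frac\pi2+\psi(1)+\psi(k-1/4)+\psi(k+1/4),
\end{align*}
by the duplication formula. Since $\zeta(1+\delta)=1/\delta+\gamma+O(|\delta|)$, the sum
of the first two terms of \eqref{eq:shifted} tends to
\[
\frac{4\gamma-2\log l-X'(1/2)}{2\sqrt l}=\MT(l).
\]
Pairing $t$ with $-t$ in the third term, we arrive at
\begin{multline}\label{eq:mainV}
M_1(l,1/2)=\MT(l)+\frac{\mathscr{L}_{-4l^2}(1/2)V(0)}{2\sqrt l}\\
+\frac{1}{\sqrt l}\sum_{\substack{n\geq1\\n\neq2l}}
\mathscr{L}_{n^2-4l^2}(1/2)V\left(\frac nl\right).
\end{multline}
By Lemma~\ref{lem:V} this is \eqref{eq:main}.
\end{proof}

\section{A uniform bound for the hypergeometric functions}

In view of Lemma~\ref{lem:V}, the next inequality covers $\Phi_k$ and $\Psi_k$ at once.
From now on implied constants depend at most on $\epsilon$.

\begin{lem}\label{lem:bound}
If $x\geq0$ and $x\neq2$, then
\[
|V(x)|\leq4\sqrt\pi\,\frac{\Gamma(2k-1/2)}{\Gamma(2k)}\,
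\frac{|u(x)|^{1-2k}}{|x^2-4|^{1/4}}.
\]
\end{lem}
\begin{proof}
Let $u=u(\pm x)$, so that $|u|=|u(x)|\geq1$. For $0<v<1$,
\[
\frac{|x^2-4|^{1/2}}{|u|}=|1-u^{-2}|\leq|1-vu^{-2}|+(1-v)\leq2|1-vu^{-2}|.
\]
Hence \eqref{eq:euler} gives
\[
|I_{1/2}(\pm x)|\leq\sqrt{\frac2\pi}\,\frac{|u|^{1-2k}}{|x^2-4|^{1/4}}
\int_0^1v^{2k-3/2}(1-v)^{-1/2}dv,
\]
and the integral equals $\sqrt\pi\,\Gamma(2k-1/2)/\Gamma(2k)$.
\end{proof}

\section{Asymptotic formulas}

Let $0<\epsilon<1/12$. By \eqref{eq:theta} and Lemma~\ref{lem:bound}, the term of
\eqref{eq:mainV} with index $n\geq0$, $n\neq2l$, is
\begin{equation}\label{eq:term}
\ll k^{-1/2}\,|n^2-4l^2|^{\theta+\epsilon-1/4}\,|u(n/l)|^{1-2k}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Let $l=1$. By \eqref{eq:factor}, the terms $n=0$ and $n=1$ are the two secondary terms.
For $n\geq3$ we have $u(n)=\frac n2\bigl(1+\sqrt{1-4/n^2}\bigr)\geq\frac n3u(3)$. By
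\eqref{eq:term} these $n$ contribute
\[
\ll k^{-1/2}u(3)^{-2k}\sum_{n\geq3}(3/n)^3\ll k^{-1/2}e^{-c_0k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twist}]
Use $|u(n/l)|\geq1$ for $n\leq4l$ and $|u(n/l)|\geq n/(2l)$ for $n>4l$. Then
\eqref{eq:term} gives
\begin{multline*}
\sqrt k\,\bigl|M_1(l,1/2)-\MT(l)\bigr|\ll
\sum_{1\leq j\leq2l}(jl)^{\theta+\epsilon-1/4}\\
+\sum_{n>4l}n^{2\theta+2\epsilon-1/2}\left(\frac ln\right)^3
\ll l^{1/2+2\theta+2\epsilon}.
\end{multline*}
The two assertions are the cases $\theta=1/6$ and $\theta=0$.
\end{proof}

\end{document}
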